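\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\bA}{\mathbf A}
\newcommand{\bk}{\mathbf k}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\eqd}{\overset{d}{=}}

\title{The frequency spectrum determines the law of the genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
The Site Frequency Spectrum (SFS) of a sample records how many individuals carry each mutation, but not which ones. We prove that the laws of the SFS, taken one sample size at a time, determine the law of an arbitrary exchangeable genealogy of contemporaneous individuals. No Markov property and no moment assumption is needed. For an arbitrary mutation mechanism in the infinite sites model, they determine the law of the full haplotype data, except possibly for the allocation of singletons. For $\Xi$-coalescents we obtain finite versions. The law of the SFS of one sample of size $n$ determines the $n$-coalescent, and the sizes up to $n$ determine it jointly with an arbitrary unknown time change. In contrast, no fixed number of moments of the SFS determines $\Xi$, and no finite set of sample sizes determines the law of a general genealogy of five individuals.

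\section{Introduction}
\subsection{Exchangeable genealogies and their spectra}\label{s:intro}

Label an infinite sample of individuals by $\N$, and let $T_{ij}$ be the time back to the most recent common ancestor of $i$ and $j$. In any population model the array $T$ satisfies the ultrametric inequality. If the labels are assigned at random, it is also exchangeable.

The basic examples are the $\Xi$-coalescents \cite{S2000,MS}. Here $\Xi$ is a non-zero finite measure on
\[\Delta=\Big\{x_1\ge x_2\ge\dots\ge0:\ |x|:=\sum_i x_i\le1\Big\}.\]
Each pair of blocks merges at rate $\Xi(\{0\})$. In addition, an $x$-event occurs at rate $\Xi(dx)/\sum_i x_i^2$ for $x\neq0$. At such an event each block independently goes to box $i$ with probability $x_i$, or stays alone with probability $1-|x|$, and the blocks in each box merge. Randomly varying population sizes, spatial structure and selection lead to many other exchangeable genealogies, which are usually not Markovian.

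Let mutations fall at rate $r>0$ on the tree of the first $n$ individuals. The SFS is the vector $S_n=(S_n(1),\dots,S_n(n-1))$, where $S_n(i)$ is the number of mutations inherited by exactly $i$ of them. Gonz\'alez Casanova, Mir\'o Pina, Schertzer and Siri-J\'egousse \cite{GMSS} studied its asymptotics for general Dirichlet coalescents, which model recurrent bottlenecks. In these coalescents, at rate $R(k)$, the vector $x$ is obtained by normalizing $k$ i.i.d.\ positive weights $w_1,\dots,w_k$.

Such computations are made in order to recognize a model from data, so it is natural to ask which features of a genealogy can be recovered from its spectrum. We show that the laws of the vectors $S_n$, $n\ge2$, determine the whole law of $T$ (Theorem \ref{t:main}). Only the marginal law of each $S_n$ is used.

The difficulty is that two mutations, carried by $x_1$ and $x_2$ individuals, may be nested or disjoint, and the spectrum adds up the two possibilities. The idea of the proof is as follows. If $x_1+x_2>n$, the mutations must be nested. Any nested pair can be brought into this range by adding to the sample $x$ individuals who carry both mutations. The weight of the enlarged configuration is an analytic function of $x$ with polynomial growth, so its values for large $x$ determine its value at $x=0$. The same argument works in the presence of any number of other mutations, and it can be repeated for one pair after another until the tree is recovered.

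\subsection{Identifiability from the frequency spectrum}

Most identifiability results concern the \emph{expected} SFS. For the Kingman coalescent, Myers, Fefferman and Patterson \cite{MFP} used M\"untz--Sz\'asz theory to show that it does not determine the history of the population size. Bhaskar and Song \cite{BS} restored identifiability for histories with a bounded number of oscillations. Spence, Kamm and Song \cite{SKS} considered $\Xi$-coalescents with intensity $\Xi(dx)/\zeta(t)$. They obtained identifiability results for $\zeta$ when $\Xi$ is fixed, and for $\Lambda$-coalescents when $\zeta$ is constant. They also separated certain $\Lambda$-coalescents from exponential growth, in answer to a question of \cite{EBBF}, and they pointed out that an unrestricted $\Xi$ cannot be inferred from the expected SFS.

The fluctuations of the SFS are known to contain more information. Covariances were computed in \cite{Fu,BBE}, and the decomposition of the two-site spectrum into nested and disjoint parts is studied in \cite{Ferretti}. Tests for multiple mergers based on the two-site spectrum, or on the distribution of summaries of the SFS, were proposed in \cite{RND,Koskela}. We do not know of an earlier result identifying a general $\Xi$, or a general genealogy, from the laws of the SFS.

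Trees have been reconstructed from other observations. Grieshammer \cite{Grieshammer} recovers an ultrametric measure space from its family sizes at every depth, provided that different collections of families have different total masses. F.~Lin \cite{FLin} recovers the law of a genealogy from the \emph{joint} law of the numbers of segregating sites in nested samples, and exhibits two fixed trees whose spectra have the same law. In our setting neither the ages of the mutations nor any coupling between sample sizes is observed.

Our problem is also related to a question of Aldous: do the marginal laws of the partial sums of an exchangeable sequence determine its law? The answer is negative in general, by Evans and Zhou \cite{EZ} and J.~Lin \cite{JLin}. Allele counts are partial sums of exchangeable haplotypes, and it is the tree structure that gives a positive answer here.

\subsection{Perspectives}

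Our results are about identifiability and give no rate of estimation. The proof of Theorem \ref{t:main} uses analytic continuation, and the lower bounds of \cite{TS} for a related problem suggest that nonparametric rates are slow. We also use the knowledge of the ancestral allele in an essential way. Whether the folded spectrum determines the law of the genealogy is left open.

\subsection{Biological motivation}

Population growth, bottlenecks, skewed reproduction and selection can distort the expected SFS in similar ways. Theorem \ref{t:main} shows that two such scenarios can have the same SFS laws only if they have the same genealogy in law. In that case no statistic of neutral variation at the locus can separate them.

Estimating a law requires replicates. Under genome-wide bottlenecks, distant loci share the history of these events and are not independent (see the discussion in \cite{SKS}). This is one reason to avoid any Markov or homogeneity assumption. Conditionally on the shared history the genealogy is still exchangeable, and Theorem \ref{t:main} applies to its conditional law.

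\section{Main results}

\subsection{Notation}

Write $[n]=\{1,\dots,n\}$ and $\N_0=\N\cup\{0\}$. A \emph{genealogy} is a random symmetric array $T=(T_{ij})_{i,j\in\N}$ of real numbers, whose law is invariant under finite permutations of the labels, and such that
\[T_{ik}\le\max(T_{ij},T_{jk})\qquad\text{for all }i,j,k.\]
The entry $T_{ii}$ is the time at which $i$ is sampled. The genealogy is \emph{synchronous} if $T_{ii}=0$ for all $i$. Objects attached to a second genealogy $T'$ carry a prime.

The relation $T_{ij}\le t$ defines a partition $\Pi_t$ of $\{i:T_{ii}\le t\}$. For $\emptyset\ne A\subsetneq[n]$ and $1\le i<n$, define the branch lengths
\[\ell_n(A)=\mathrm{Leb}\{t: A\text{ is a block of }\Pi_t\text{ restricted to }[n]\},\qquad L_n(i)=\sum_{|A|=i}\ell_n(A).\]
Put $T(B)=\max_{i,j\in B}T_{ij}$. For every non-empty $B\subset[n]$,
\begin{equation}\label{e:mob}
\sum_{B\subset A\subsetneq[n]}\ell_n(A)=T([n])-T(B).
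\end{equation}
By M\"obius inversion, each $\ell_n(A)$ is a linear combination of the times $T(B)$. Summing \eqref{e:mob} over singletons $B$ gives
\begin{equation}\label{e:D}
D_n:=\sum_{i<n}iL_n(i)=\sum_{j\le n}\big(T([n])-T_{jj}\big).
\end{equation}

Given $T$, the variables $S_n(i)$ are independent and Poisson with means $rL_n(i)$. Thus
\begin{equation}\label{e:pgf}
\E\Big(\prod_{i<n}z_i^{S_n(i)}\Big)=\E\Big(\exp\Big(-r\sum_{i<n}(1-z_i)L_n(i)\Big)\Big),\qquad z\in[0,1]^{n-1},
\end{equation}
and the laws of $S_n$ and $L_n$ determine each other. The rate $r$ is fixed throughout. If it is unknown, our statements apply to $rT$.

Finally, we call $\cN\subset\{2,3,\dots\}$ a \emph{M\"untz set} if $\sum_{n\in\cN}1/n=\infty$.

\subsection{Reconstruction of the genealogy}

\begin{theorem}\label{t:main}
Let $T$ and $T'$ be synchronous genealogies. If $S_n\eqd S'_n$ for every $n$ in a M\"untz set $\cN$, then $T\eqd T'$. If $\E(e^{\varepsilon T_{12}})<\infty$ for some $\varepsilon>0$, it is enough that $\cN$ be infinite.
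\end{theorem}

The moment condition holds for every $\Xi$-coalescent. Hence any infinite set of sample sizes identifies it among all synchronous genealogies, and determines $\Xi$. For the Dirichlet coalescents of \cite{GMSS}, this gives $R(k)$ as the rate of events with exactly $k$ boxes. It also gives the law of $w_1/\E(w_1)$, as the limit in law of $k$ times the size of a uniformly chosen box.

A second consequence is that convergence of genealogies can be checked on the spectrum.

\begin{corollary}\label{c:conv}
A sequence of synchronous genealogies converges in the sense of finite-dimensional distributions if and only if, for each $n$, the corresponding spectra $S_n$ converge in law.
\end{corollary}

\subsection{Arbitrary mutation mechanisms}

Mutations need not be neutral or Poissonian. A \emph{mutation pattern} is a random countable family $(C_\alpha)$ of subsets of $\N$, repetitions allowed, any two of which are nested or disjoint. The set $C_\alpha$ consists of the carriers of mutation $\alpha$. We require that the numbers
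\[M_n(A)=\#\{\alpha: C_\alpha\cap[n]=A\},\qquad\emptyset\ne A\subsetneq[n],\]
be finite, and that the law of $M_n$ be invariant under permutations of $[n]$. The array $M_n$ is the full haplotype data of the sample. Its spectrum is $S_n(i)=\sum_{|A|=i}M_n(A)$.

\begin{theorem}\label{t:mut}
Suppose that two mutation patterns satisfy $S_n\eqd S'_n$ for every $n$ in a M\"untz set. Then, for every $n\ge2$,
\[\big(S_n(1),(M_n(A))_{2\le|A|<n}\big)\eqd\big(S'_n(1),(M'_n(A))_{2\le|A|<n}\big).\]
If, in both patterns, almost surely no mutation has exactly one carrier in $\N$, then $M_n\eqd M'_n$ for every $n$.
\end{theorem}

The last condition holds, for instance, when one samples with replacement from a finite population. It cannot be dropped (see Section \ref{s:private}).

\subsection{Finite samples from $\Xi$-coalescents}

Let $T^\Xi$ be the synchronous genealogy of the $\Xi$-coalescent. If $\varphi$ is an increasing bijection of $[0,\infty)$, then $\varphi(T^\Xi)=(\varphi(T^\Xi_{ij}))_{i,j}$ is a time-changed $\Xi$-coalescent. The model of \cite{SKS} corresponds to $\varphi^{-1}(t)=\int_0^t ds/\zeta(s)$.

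\begin{theorem}\label{t:xi}
Fix $n\ge2$.
\begin{itemize}
\item[(i)] Let $T=T^\Xi$ and $T'=T^{\Xi'}$. If $S_n\eqd S'_n$, then the two coalescents restricted to $[n]$ have the same law.
\item[(ii)] Let $T=\varphi(T^\Xi)$ and $T'=\tilde\varphi(T^{\Xi'})$, normalized by $\Xi(\Delta)=\Xi'(\Delta)=1$. If $S_b\eqd S'_b$ for $2\le b\le n$, then $\varphi=\tilde\varphi$, and the two coalescents restricted to $[n]$ have the same law.
\end{itemize}
\end{theorem}

Nothing more can be determined, since these spectra depend only on the restriction to $[n]$.

\subsection{Sharpness}

The full distribution of the SFS cannot be replaced by finitely many moments, and Theorem \ref{t:xi} has no analogue for general genealogies.

\begin{theorem}\label{t:sharp}\leavevmode
\begin{itemize}
\item[(i)] For every $k\ge1$ there are non-zero measures $\Xi_+,\Xi_-$ with disjoint finite supports and the following property. For every finite measure $\Xi_0$ and every $n$, the mixed moments of $S_n$ of order at most $k$ are the same under $\Xi_0+\Xi_+$ and under $\Xi_0+\Xi_-$.
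\item[(ii)] For every $N$ there are bounded synchronous genealogies $T,T'$ such that $S_n\eqd S'_n$ for all $n\le N$, but whose restrictions to $[5]$ have different laws.
\end{itemize}
\end{theorem}

\subsection{Outline of the paper}

Section \ref{s:rep} expresses tilted moments of the branch lengths in terms of independent samples. Section \ref{s:interp} describes their dependence on the sample size. Theorems \ref{t:main} and \ref{t:mut} and Corollary \ref{c:conv} are deduced in Section \ref{s:main}. Sections \ref{s:xi} and \ref{s:sharp} prove Theorems \ref{t:xi} and \ref{t:sharp}, and can be read independently. The Appendix contains a uniqueness lemma of M\"untz type.

\section{Moments of the branch lengths}\label{s:rep}

In this section and the next, $T$ is any genealogy, not necessarily synchronous.

\subsection{A sampling representation}

Exchangeable trees can be obtained by sampling from random real trees \cite{FHP,Gufler}. We only need an elementary form of this fact, which we now derive.

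Let $E=([0,1]\cup\{\partial\})^{\Q}$. For $y,z\in E$, set
\[\tau(y,z)=\inf\{q\in\Q:\ y(q')=z(q')\ne\partial\text{ for all rational }q'\ge q\}\in[-\infty,\infty].\]
This function is measurable and symmetric, and it satisfies the ultrametric inequality. Given $T$, attach independent uniform labels in $[0,1]$ to the blocks of all the partitions $\Pi_q$, $q\in\Q$. Let $Z_j(q)$ be the label of the block of $j$ in $\Pi_q$, with $Z_j(q)=\partial$ if $T_{jj}>q$. The sequence $(Z_j)$ is exchangeable, and $T_{ij}=\tau(Z_i,Z_j)$ a.s.\ for all $i,j$. By de Finetti's theorem, the $Z_j$ are i.i.d.\ with law $\eta$, conditionally on a random probability measure $\eta$ on $E$.

For $\gamma=(t,z)\in\R\times E$, define the ball $B_\gamma=B(t,z)=\{y:\tau(y,z)\le t\}$. If $y\in B(t,z)$, then $B(t,y)=B(t,z)$. Hence any two balls are nested or disjoint. Define a $\sigma$-finite measure on $\R\times E$ by
\[\mu(dt,dz)=\frac{\one_{\{\eta(B(t,z))>0\}}}{\eta(B(t,z))}\,dt\,\eta(dz).\]
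It plays the role of the length measure of the tree.

\begin{lemma}\label{l:length}\leavevmode
\begin{itemize}
\item[(a)] If $\tau(y,y)\le t_0$, then $\mu\{(t,z):t\le t_0,\ y\in B(t,z)\}\le t_0-\tau(y,y)$.
\item[(b)] Let $A\subset[n]$ with $|A|\ge2$. Restrict $\mu$ to the set of $\gamma$ such that $\{j\le n:Z_j\in B_\gamma\}=A$. Almost surely, the time marginal of this restriction is Lebesgue measure on the set of $t$ for which $A$ is a block of $\Pi_t$ restricted to $[n]$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $y\in B(t,z)$ if and only if $z\in B(t,y)$, and then the two balls coincide. So the restriction of $\mu$ to $\{\gamma:y\in B_\gamma\}$ has time marginal $\one_{\{\eta(B(t,y))>0\}}dt$, and the ball at time $t$ is $B(t,y)$. This ball is empty for $t<\tau(y,y)$, which gives (a).

For (b), take distinct $i,j\in A$ and $y=Z_i$. For each $t$, conditional independence shows that the event $\{Z_j\in B(t,Z_i),\ \eta(B(t,Z_i))=0\}$ has probability zero. We conclude by Fubini's theorem.
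\end{proof}

\subsection{Tilted moments}

Fix $\theta>0$ and $k\in\N_0$. For $u\ge0$, add a branch of length $u$ above the root of the sample. That is, set
\[\ell_n^u([n])=u,\qquad\ell^u_n(A)=\ell_n(A)\ \text{ for }A\ne[n],\qquad D_n^u=D_n+nu.\]
A \emph{configuration} is a $k$-tuple $\bA=(A_1,\dots,A_k)$ of subsets of $[n]$, each with at least two elements, where $n\ge2$. The value $A_v=[n]$ is allowed. Define
\[p_n(\bA)=\E\Big(\int_0^\infty e^{-\theta D_n^u}\prod_{v=1}^k\ell_n^u(A_v)\,du\Big).\]
This is always finite, because
\begin{equation}\label{e:bound}
\ell_n^u(A)\le D_n^u\qquad\text{and}\qquad\int_0^\infty e^{-\theta D_n^u}(D_n^u)^k\,du\le\frac{k!}{\theta^{k+1}}.
\end{equation}
It is invariant under permutations of $[n]$. It vanishes unless $\bA$ is \emph{laminar}, meaning that any two of its sets are nested or disjoint.

The tilt is chosen because, by \eqref{e:D}, it is both a function of $(L_n,u)$ and a product over individuals. For $\gamma_0=(t_0,z_0)$, let $\mu_0$ be the restriction of $\mu$ to $\{t\le t_0\}$, and set
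\[d(y)=t_0-\tau(y,y),\qquad m(dy)=\one_{B_{\gamma_0}}(y)\,e^{-\theta d(y)}\,\eta(dy).\]
Since $d\ge0$ on $B_{\gamma_0}$, the measure $m$ has mass at most $1$. Given $0\le l\le k$, points $\gamma_1,\dots,\gamma_l$ and sets $A_1,\dots,A_l$ of size at least two, define the cell of individual $j$ by
\[C_j^l=\{y\in E:\ \text{for each }1\le v\le l,\ y\in B_{\gamma_v}\Leftrightarrow j\in A_v\}.\]
Then, for every measurable $g\ge0$,
\begin{multline}\label{e:rep}
\E\Big(\int_0^\infty e^{-\theta D_n^u}g(D_n^u)\prod_{v=1}^l\ell_n^u(A_v)\,du\Big)\\
=\E\Big(\int\mu(d\gamma_0)\int\mu_0^{\otimes l}(d\gamma_1\cdots d\gamma_l)\int_{C^l_1\times\dots\times C^l_n}g\Big(\sum_{j\le n}d(y_j)\Big)\,m^{\otimes n}(dy)\Big).
\end{multline}
Indeed, Lemma \ref{l:length}(b) with $A=[n]$ turns the integral in $u$ into an integral over the $\gamma_0$ whose ball contains $Z_1,\dots,Z_n$, with $t_0=T([n])+u$. Then $D_n^u=\sum_jd(Z_j)$, and the same lemma writes each $\ell^u_n(A_v)$ as an integral against $\mu_0$. Conditioning on $\eta$ gives \eqref{e:rep}.

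\section{Interpolation in the sample size}\label{s:interp}

For a $k$-tuple of sets, let $G(\cdot)$ be the graph on $[k]$ in which two indices are adjacent when the corresponding sets intersect. For a set $\cG$ of graphs on $[k]$, put
\[p_n^\cG(\bA)=p_n(\bA)\,\one_{\{G(\bA)\in\cG\}}.\]
If all the cells $C_j^k$ are non-empty, then
\begin{equation}\label{e:graph}
G(\bA)=G(B_{\gamma_1},\dots,B_{\gamma_k}).
\end{equation}
To see this, choose $y_j\in C_j^k$, so that $A_v=\{j:y_j\in B_{\gamma_v}\}$. If two of these sets meet, so do the balls. If two balls meet they are nested, so the corresponding non-empty sets are nested and meet.

In the next lemma we add $x$ individuals to the first $l$ sets and sum over the other sets.

\begin{lemma}\label{l:interp}
Let $0\le l\le k$ and $n\ge2$. Let $A_1,\dots,A_l$ be subsets of $[n]$ containing $\{1,2\}$, and let $i_{l+1},\dots,i_k\ge2$ be integers with sum $I$. For $x\in\N_0$, set $A_v^x=A_v\cup\{n+1,\dots,n+x\}$ and
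\[f(x)=\sum_{A_{l+1},\dots,A_k}p^\cG_{n+x}(A_1^x,\dots,A_l^x,A_{l+1},\dots,A_k)\prod_{v>l}\binom{|A_v|}{i_v},\]
where the sum is over subsets of $[n+x]$ of size at least two. Then there are finite measures $\pi_0,\dots,\pi_I$ on $(0,1]$ such that
\begin{equation}\label{e:form}
f(x)=\sum_{s=0}^I\binom xs\int_{(0,1]}w^x\,\pi_s(dw)\qquad\text{for all }x\in\N_0.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} Apply \eqref{e:rep} to each term, with all $k$ sets, sample size $n+x$ and $g=1$. By \eqref{e:graph}, we may replace $\one_{\{G(\bA)\in\cG\}}$ inside the integral by the indicator $\chi$ that $G(B_{\gamma_1},\dots,B_{\gamma_k})\in\cG$.

The product of binomial coefficients counts the tuples $J=(J_{l+1},\dots,J_k)$ with $J_v\subset A_v$ and $|J_v|=i_v$. It vanishes if some $A_v$ has fewer than two elements, so we may sum over all subsets $A_{l+1},\dots,A_k$. The corresponding products of cells form a partition of $\prod_{j\le n+x}C_j^l$. Hence
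\[f(x)=\E\Big(\int\mu(d\gamma_0)\int\mu_0^{\otimes l}(d\gamma_1\cdots d\gamma_l)\int_{\prod_{j\le n+x}C_j^l}\ \sum_JK_J(y)\,m^{\otimes(n+x)}(dy)\Big),\]
where $J$ runs over the tuples of subsets of $[n+x]$ with $|J_v|=i_v$, and
\[K_J(y)=\int\chi\prod_{v>l}\prod_{j\in J_v}\one_{B_{\gamma_v}}(y_j)\ \mu_0^{\otimes(k-l)}(d\gamma_{l+1}\cdots d\gamma_k).\]

{\bf Step 2.} Put $w_j=m(C_j^l)\in[0,1]$, and note that $C_j^l=C_1^l$ for $j>n$. Consider the following measure, which does not depend on $x$:
\[d\rho=w_1\cdots w_n\ \P(d\eta)\,\mu(d\gamma_0)\,\mu_0^{\otimes l}(d\gamma_1\cdots d\gamma_l).\]
All the $w_j$ are positive $\rho$-a.e. Let $Y_1,Y_2,\dots$ be independent, with $Y_j$ distributed as $m(\cdot\cap C_j^l)/w_j$, and write $\E_Y$ for the expectation over them. Then
\[f(x)=\int w_1^x\sum_J\E_Y(K_J(Y))\,d\rho.\]
The variable $K_J(Y)$ involves only the $Y_j$ with $j\in\bigcup_vJ_v$, and the $Y_j$ with $j>n$ are i.i.d. Grouping the tuples according to $(\bigcup_vJ_v)\setminus[n]$, we get
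\[\sum_J\E_Y(K_J(Y))=\sum_{s=0}^I\binom xsQ_s.\]
Here $Q_s\ge0$ is the sum of $\E_Y(K_J(Y))$ over the finitely many $J$ with $(\bigcup_vJ_v)\setminus[n]=\{n+1,\dots,n+s\}$. It does not depend on $x$. So \eqref{e:form} holds, with $\pi_s$ the image of $Q_s\,d\rho$ under $w_1$.

{\bf Step 3.} It remains to show that $\pi_s$ is finite. By Lemma \ref{l:length}(a),
\[K_J(Y)\le\prod_{v>l}d(Y_{\min J_v}).\]
Every $Y_j$ has the law of one of $Y_1,\dots,Y_n$. H\"older's inequality therefore gives
\[\E_Y(K_J(Y))\le\max_{j\le n}\E_Y\big(d(Y_j)^{k-l}\big)\le\E_Y\Big(\Big(\sum_{j\le n}d(Y_j)\Big)^{k-l}\Big),\]
and this bound is trivial if $l=k$. The $\rho$-integral of the last expression is the right-hand side of \eqref{e:rep} with $g(t)=t^{k-l}$. By \eqref{e:bound}, it is at most $k!/\theta^{k+1}$.
\end{proof}

\section{Reconstruction. Proof of Theorems \ref{t:main} and \ref{t:mut}}\label{s:main}

\subsection{Separation of nested and disjoint pairs}

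Both theorems follow from the next result.

\begin{proposition}\label{p:core}
Let $T,T'$ be genealogies such that $L_n\eqd L'_n$ for every $n$ in a M\"untz set $\cN$. Then, for every $n\ge2$,
\[\big(D_n,(\ell_n(A))_{2\le|A|<n}\big)\eqd\big(D'_n,(\ell'_n(A))_{2\le|A|<n}\big).\]
\end{proposition}

\begin{proof}
Fix $\theta$ and $k$. Let $\delta^\cG_n(\bA)$ be the difference between the values of $p_n^\cG(\bA)$ for $T$ and for $T'$. Say that $\cG$ is \emph{null} if
\begin{equation}\label{e:null}
\sum_{\bA:\ |A_1|=x_1,\dots,|A_k|=x_k}\delta_n^\cG(\bA)=0\qquad\text{for all }n\ge2\text{ and }x_1,\dots,x_k\in\{2,\dots,n\}.
\end{equation}
The matrix $\big(\binom xi\big)_{2\le x,i\le n}$ is unitriangular. So a function of several variables $x_v\in\{2,\dots,n\}$ is zero as soon as its sums against all products $\prod_v\binom{x_v}{i_v}$, $i_v\ge2$, are zero. We refer to this as binomial inversion.

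{\bf Step 1.} We show that the set of all graphs is null. With $L_n^u(i)=L_n(i)$ for $i<n$ and $L^u_n(n)=u$, we have
\[\sum_{\bA:\ |A_v|=x_v\ \forall v}p_n(\bA)=\E\Big(\int_0^\infty e^{-\theta(D_n+nu)}\prod_vL_n^u(x_v)\,du\Big).\]
This depends only on the law of $L_n$, so \eqref{e:null} holds for $n\in\cN$. Fix $i_1,\dots,i_k\ge2$ and apply Lemma \ref{l:interp}, with $l=0$ and $n=2$, to $T$ and to $T'$. The two resulting functions agree whenever $x+2\in\cN$. By Lemma \ref{l:muntz} in the Appendix, they agree for all $x\in\N_0$. Binomial inversion gives \eqref{e:null} for every $n$.

{\bf Step 2.} Let $\cG$ be null and fix two distinct indices in $[k]$. Let $\cG^+$ consist of the graphs of $\cG$ in which they are adjacent, and let $\cG^-=\cG\setminus\cG^+$. We show that $\cG^+$ and $\cG^-$ are null. By symmetry we may take the indices to be $1$ and $2$. Fix $i_3,\dots,i_k\ge2$ and set
\[F_n(A_1,A_2)=\sum_{A_3,\dots,A_k}\delta_n^\cG(\bA)\prod_{v\ge3}\binom{|A_v|}{i_v}.\]
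This function is invariant under permutations of $[n]$, and it vanishes unless $A_1$ and $A_2$ are nested or disjoint. Since $\cG$ is null, its sum over the pairs of given sizes $(x_1,x_2)$ is zero. The nested pairs of these sizes form a single orbit, and there is no disjoint pair if $x_1+x_2>n$. Therefore
\begin{equation}\label{e:large}
F_n(A_1,A_2)=0\qquad\text{if $A_1,A_2$ are nested and }|A_1|+|A_2|>n.
\end{equation}

Now let $A_1,A_2$ be any nested pair of sets of size at least two. After relabelling, both contain $\{1,2\}$. By Lemma \ref{l:interp} with $l=2$, the function
\[x\mapsto F_{n+x}(A_1^x,A_2^x)\]
has the form \eqref{e:form}, with finite signed measures. By \eqref{e:large}, it vanishes when $|A_1|+|A_2|+2x>n+x$, hence for all large $x$. Lemma \ref{l:muntz} shows that it vanishes at $x=0$.

Thus $F_n$ vanishes on all intersecting pairs. Summing over such pairs with given sizes, and applying binomial inversion in $x_3,\dots,x_k$, we find that $\cG^+$ is null. By subtraction, so is $\cG^-$.

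{\bf Step 3.} Applying Step 2 to each pair of indices in turn, we see that $\{G\}$ is null for every graph $G$.

Let $\bA$ be laminar, with graph $G$ and sizes $x_1,\dots,x_k$. For non-empty $V\subset[k]$, the size of $\bigcap_{v\in V}A_v$ is $\min_{v\in V}x_v$ if $V$ is a clique of $G$, and $0$ otherwise. By inclusion--exclusion, these numbers and $n$ determine the size of every cell of the Venn diagram of $\bA$. So the laminar configurations with given graph and sizes form a single orbit under permutations of $[n]$. Equation \eqref{e:null} for $\cG=\{G\}$ now gives $p_n(\bA)=p'_n(\bA)$ for every configuration.

{\bf Step 4.} If no $A_v$ equals $[n]$, the integral in $u$ is explicit, and we obtain
\[\E\Big(e^{-\theta D_n}\prod_{v=1}^k\ell_n(A_v)\Big)=\E\Big(e^{-\theta D'_n}\prod_{v=1}^k\ell'_n(A_v)\Big).\]
This holds for all $k\ge0$ and $\theta>0$. Since $\sum_A\ell_n(A)\le D_n$, the vector $\ell=(\ell_n(A))_{2\le|A|<n}$ has an exponential moment under the finite measure $e^{-\theta D_n}\P$. Its distribution under this measure is therefore determined by its moments. Hence $\E(e^{-\theta D_n}h(\ell))=\E(e^{-\theta D'_n}h(\ell'))$ for all bounded measurable $h$ and all $\theta>0$. Uniqueness of Laplace transforms completes the proof.
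\end{proof}

\subsection{Synchronous genealogies}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:pgf}, $L_n\eqd L'_n$ for $n\in\cN$. For a synchronous genealogy, \eqref{e:mob} and \eqref{e:D} give
\[T_{ij}=\frac{D_n}n-\sum_{\{i,j\}\subset A\subsetneq[n]}\ell_n(A),\qquad1\le i<j\le n.\]
The first statement thus follows from Proposition \ref{p:core}.

Suppose now that $\cN$ is only infinite, and that $T_{12}$ has an exponential moment. Then so does $T([n])=D_n/n$. Taking $n\in\cN$, we see that $T'_{12}$ also has one. Put $U_n(j)=\sum_{B\subset[n],\,|B|=j}T(B)$. Summing \eqref{e:mob} gives
\[U_n(j)=\binom njT([n])-\sum_{i<n}\binom ijL_n(i),\qquad T([n])=U_n(n)=\frac{D_n}{n}.\]
So $L_n$ and $(U_n(j))_{1\le j\le n}$ are linear functions of each other.

Fix $j_1,\dots,j_k$, expand $\E(U_n(j_1)\cdots U_n(j_k))$, and group the terms according to the union of the $k$ sets. By exchangeability, the result is a finite linear combination of the $\binom ns$ with coefficients independent of $n$. It is thus a polynomial in $n$. The polynomials for $T$ and $T'$ agree on $\cN$, hence everywhere. Consequently $L_n$ and $L'_n$ have the same moments, and so the same law, for every $n$. The first statement now applies.
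\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conv}]
By \eqref{e:mob}, $L_n$ is a continuous function of $(T_{ij})_{i,j\le n}$. With \eqref{e:pgf}, this shows that convergence of the genealogies implies convergence of the spectra.

Conversely, suppose that the spectra converge. Tightness of $S_2(1)$ implies tightness of $L_2(1)=2T_{12}$, hence of the arrays in the product topology. Every limit point is a synchronous genealogy whose spectra have the limiting laws. By Theorem \ref{t:main}, the limit point is unique.
\end{proof}

\subsection{Mutation patterns}

\begin{proof}[Proof of Theorem \ref{t:mut}]
We construct a genealogy in which time is measured in mutations. For $i,j\le n$, let $K_n(i,j)=\sum_{\{i,j\}\subset A\subsetneq[n]}M_n(A)$. The number
\[T^0_{ij}=K_n(1,1)-K_n(i,j)=\sum_\alpha\big(\one_{\{1\in C_\alpha\}}-\one_{\{i,j\in C_\alpha\}}\big)\]
does not depend on $n$. The sets $C_\alpha$ containing a given $j$ form a chain, and those which also contain $i$ form an upper segment of it. Hence $K_n(i,k)\ge\min(K_n(i,j),K_n(j,k))$, and
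\[\min_{i,j\in B}K_n(i,j)=\sum_{B\subset A\subsetneq[n]}M_n(A)\qquad\text{for }\emptyset\ne B\subset[n].\]
So $T^0$ satisfies the ultrametric inequality, and comparison with \eqref{e:mob} shows that its branch lengths are the numbers $M_n(A)$.

The array $T^0$ gives a special role to individual $1$, but the array of differences $T^0_{ij}-T^0_{kl}$ is exchangeable. In particular the integer sequence $(T^0_{kk})_{k\ge2}$ is exchangeable, so it has a limiting empirical distribution. Subtract the smallest median of this distribution from all entries of $T^0$, and call the result $T$. Then $-T_{ij}$ is the smallest median of the limiting empirical distribution of $(T^0_{kk}-T^0_{ij})_k$. This description commutes with finite permutations, so $T$ is a genealogy. It has $\ell_n=M_n$ and $L_n=S_n$.

The first statement follows from Proposition \ref{p:core}, since $S_n(1)=D_n-\sum_{|A|\ge2}|A|M_n(A)$. If no mutation has exactly one carrier, then for every $\emptyset\ne A\subsetneq[n]$,
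\[M_n(A)=\lim_{N\to\infty}\ \sum_{B\subset[N],\ |B|\ge2,\ B\cap[n]=A}M_N(B)\qquad\text{a.s.}\]
This gives the second statement.
\end{proof}

\section{Finite samples. Proof of Theorem \ref{t:xi}}\label{s:xi}

\subsection{The chain of block sizes}

A \emph{pattern} of $b$ is an integer partition $\bk=(k_1\ge\dots\ge k_p)$ of $b$ with $k_1\ge2$. Let $\lambda_b(\bk)$ be the rate at which $b$ blocks merge according to a given set partition with group sizes $\bk$. Let $g_b>0$ be the total jump rate from $b\ge2$ blocks, and let $\beta_b=\lambda_b(2,1,\dots,1)$. By sampling consistency, the rates $\lambda_b$ with $b<n$ are linear functions of $\lambda_n$. Moreover, with $g_1=0$,
\begin{equation}\label{e:g}
g_b-g_{b-1}=(b-1)\beta_b,
\end{equation}
because a jump is invisible to the first $b-1$ blocks exactly when it only merges the last block with one of them.

The block sizes of the coalescent restricted to $[n]$ form a Markov chain on the integer partitions of $n$, with rates $q(a,c)$. It starts at $o=(1,\dots,1)$ and is absorbed at $\star=(n)$. We identify a state $a\ne\star$ with the vector $(a(1),\dots,a(n-1))$ of multiplicities of its parts, and write $|a|$ for its number of parts. We write $a\prec c$ if $c\ne a$ is obtained by merging parts of $a$. The vector $L_n$ is the sum of the visited states $a\ne\star$, weighted by their holding times.

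\begin{lemma}\label{l:reach}
Suppose that $q(o,c)>0$ for some $c$ with $b$ parts. Then $\beta_2,\dots,\beta_b>0$, and every state with at most $b$ parts is visited with positive probability.
\end{lemma}

\begin{proof}
If $\Xi$ charges $\{|x|<1\}$, then $\beta_j\ge\int(1-|x|)^{j-2}\Xi(dx)>0$ for all $j\ge2$, and every state can be reached by binary mergers. Otherwise $\Xi$ must charge $\{x_b>0\}$. Then every merger of any number of blocks into at most $b$ groups has positive rate.
\end{proof}

\subsection{One sample size}

For $s\in\R^{n-1}$ and $a\ne\star$, define
\[\kappa_a(s)=g_{|a|}+\sum_ia(i)s_i,\qquad H_a=\{s:\kappa_a(s)=0\}.\]
No two of these hyperplanes are parallel, since $\sum_iia(i)=n$ for every $a$. For $a\prec c$, define the rational function
\[W(a,c)=\sum_{a=a_0\prec a_1\prec\dots\prec a_j=c}\frac{q(a_0,a_1)\cdots q(a_{j-1},a_j)}{\kappa_{a_1}\cdots\kappa_{a_{j-1}}}.\]
Set $\Out_a=W(a,\star)$ and $\In_a=W(o,a)/\kappa_o$, with $\In_o=1$. Conditioning on the path gives, for $s\in[0,\infty)^{n-1}$,
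\[\Phi(s):=\E\big(e^{-\sum_is_iL_n(i)}\big)=\Out_o/\kappa_o.\]
We regard $\Phi$ as a rational function. Separating the paths that visit $a$ from the others, we find
\begin{equation}\label{e:res}
\kappa_a\Phi=\In_a\,\Out_a\qquad\text{on }H_a.
\end{equation}
Here and below, identities on an affine subspace are identities between rational functions on it.

\begin{proof}[Proof of Theorem \ref{t:xi}(i)]
By \eqref{e:pgf}, $\Phi=\Phi'$.

{\bf Step 1.} We identify the total rates. Given $a\neq\star$ and $t\in\R$, take $s_i=t+t'i$, with $t'$ chosen so that $s\in H_a$. For every state $e\ne\star$,
\[\kappa_e(s)=g_{|e|}-g_{|a|}+t(|e|-|a|).\]
If $t$ is very negative, all denominators in $\Out_a$ are positive, so $\Out_a\not\equiv0$ on $H_a$. If $t$ is very large, all denominators in $\In_a$ are positive, so $\In_a\not\equiv0$ on $H_a$ whenever $a$ can be visited.

By \eqref{e:res}, the poles of $\Phi$ are exactly the hyperplanes $H_a$ of the states $a\neq\star$ that can be visited. Each such hyperplane determines $a$ and $g_{|a|}$. By Lemma \ref{l:reach}, there is thus $b^*<n$ such that both chains can visit exactly $o$ and the states with at most $b^*$ parts. We only consider these states from now on. We have $g_b=g'_b$ for $b\le b^*$ and for $b=n$, so the functions $\kappa_a$ are common to both chains. By \eqref{e:g} and Lemma \ref{l:reach}, $\beta_b=\beta'_b>0$ for $2\le b\le b^*$.

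{\bf Step 2.} In this step and the next, we show by induction that $\lambda_b=\lambda'_b$ for $2\le b\le b^*$. The case $b=2$ follows from Step 1. Let $b\ge3$ and assume the claim for fewer blocks. If $2\le|c|<b$, then $\Out_c=\Out'_c$, so \eqref{e:res} and Step 1 give
\begin{equation}\label{e:in}
\In_c=\In'_c\qquad\text{on }H_c.
\end{equation}

Let $h=n-b+1\ge2$ and let $a=(h,1,\dots,1)$, which has $b$ parts. For a pattern $\bk$ of $b$ with $p\ge2$ parts, put
\[M=k_1+h-1,\qquad c=c(\bk)=(M,k_2,\dots,k_p).\]
Then $a\prec c$, $a(M)=0$ and $c(M)=1$.

We claim that, among the $\kappa_e$ with $e\prec c$, only $\kappa_a$ vanishes identically on $H_a\cap H_c$. Indeed, such a state $e$ is a linear combination of $a$ and $c$. All three are partitions of $n$, so $e=(1-t)a+tc$. Here $t=e(M)\in\N_0$. If $t\ge1$, then $|e|\le|c|$, which contradicts $e\prec c$. So $e=a$.

We may therefore multiply \eqref{e:in} by $\kappa_a$ and restrict it to $H_a\cap H_c$. This gives
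\begin{equation}\label{e:double}
\In_a\,W(a,c)=\In'_a\,W'(a,c)\qquad\text{on }H_a\cap H_c.
\end{equation}
The functions $\In_a$, $\In'_a$ and $\kappa_a$ involve only $s_1,\dots,s_h$, whereas the equation $\kappa_c=0$ can be solved for $s_M$, with $M>h$. Hence each of $\In_a$ and $\In_a-\In'_a$ vanishes identically on $H_a\cap H_c$ if and only if it does so on $H_a$.

Take first $\bk=(2,1,\dots,1)$. Then $W(a,c)=W'(a,c)=(b-1)\beta_b>0$, and \eqref{e:double} shows that $\In_a=\In'_a$ on $H_a$. This function is not identically zero, by Step 1. We can thus cancel it in \eqref{e:double} and obtain, for every $\bk$ with at least two parts,
\begin{equation}\label{e:W}
W(a,c(\bk))=W'(a,c(\bk))\qquad\text{on }H_a\cap H_{c(\bk)}.
\end{equation}

{\bf Step 3.} Suppose that $\lambda_b(\bk)\ne\lambda'_b(\bk)$ for some $\bk$ with $p\ge2$ parts. Choose it with $p$ maximal, and then lexicographically largest. Let $c=c(\bk)$.

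A path from $a$ to $c$ with at least two steps begins with a pattern having more than $p$ parts, and continues through states with fewer than $b$ parts. It contributes equally to both sides of \eqref{e:W}. Hence $q(a,c)=q'(a,c)$.

The rate $q(a,c)$ is a combination, with positive integer coefficients, of the rates of the patterns that can turn $a$ into $c$. Each of these patterns is obtained by subtracting $h-1$ from one part of $c$. If that part is $M$, the pattern is $\bk$. Otherwise the pattern contains $M>k_1$, so it is lexicographically larger than $\bk$ and has the same rate in both chains. It follows that $\lambda_b(\bk)=\lambda'_b(\bk)$, a contradiction.

The rate of the remaining pattern $(b)$ is determined by $g_b$. This completes the induction.

{\bf Step 4.} The functions $\Out_c$ now agree for $2\le|c|\le b^*$. Decomposing $\Out_o=\Out'_o$ according to the first jump gives
\[q(o,\star)-q'(o,\star)+\sum_{2\le|c|\le b^*}\big(q(o,c)-q'(o,c)\big)\frac{\Out_c}{\kappa_c}=0.\]
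If some coefficient in the sum is non-zero, take such a $c$ with $|c|$ maximal. Its term has a pole along $H_c$, by Step 1, and no other term does. This is impossible. So $q(o,\cdot)=q'(o,\cdot)$, that is, $\lambda_n=\lambda'_n$. By consistency, $\lambda_b=\lambda'_b$ for all $b\le n$.
\end{proof}

\subsection{Unknown time change}

\begin{proof}[Proof of Theorem \ref{t:xi}(ii)]
We have $L_2(1)=2\varphi(T_{12}^\Xi)$, where $T^\Xi_{12}$ is exponential with mean $1$. Hence $\varphi=\tilde\varphi$. We proceed by induction on $n$, and assume that $n\ge3$ and $\lambda_b=\lambda'_b$ for $b<n$.

{\bf Step 1.} Let $V\subset\R^{n-1}$ be the span of the visited states other than $\star$. We claim that $V$ is a.s.\ the smallest space containing $L_n$ among the finitely many spaces spanned by sets of states.

Condition on the sequence of visited states, and consider such a space which does not contain $V$. Choose a linear form $\psi$ that vanishes on it but not on $V$. Consider the last visited state at which $\psi\neq0$. Given the earlier holding times, the holding time at this state has no atoms. Thus $\psi(L_n)\ne0$ a.s., which proves the claim.

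In particular $V\eqd V'$. Let $\delta(c)=q(o,c)/g_n-q'(o,c)/g'_n$. Let $P_c$ be the law of $V$ when the first jump is forced to go to $c$. By the induction hypothesis, $P_c$ is the same in both models. Hence
\begin{equation}\label{e:span}
\sum_c\delta(c)P_c=0.
\end{equation}

{\bf Step 2.} Suppose that $\delta\ne0$. Choose $c=(c_1\ge\dots\ge c_p)$ with $\delta(c)\ne0$ and $p$ maximal, and then with $(c_p,\dots,c_1)$ lexicographically smallest. We have $c_1\ge2$, and $p\ge2$ because $\delta$ sums to zero. Put $\sigma_j=c_1+\dots+c_j$. Let $V_0$ be spanned by $o$ and the states
\[(\sigma_j,c_{j+1},\dots,c_p),\qquad1\le j\le p-1.\]
These $p$ states have distinct largest parts, so $\dim V_0=p$. By Lemma \ref{l:reach}, applied to a model in which $c$ can be reached in one jump, $P_c(V=V_0)>0$. We show that $P_{\tilde c}(V=V_0)=0$ for every other $\tilde c$ with $\delta(\tilde c)\ne0$. This will contradict \eqref{e:span}.

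Consider a path with span $V_0$ whose first jump goes to a state $\tilde c$ with $\delta(\tilde c)\ne0$. It visits at least $p$ states before $\star$, and $|\tilde c|\le p$. So $|\tilde c|=p$ and all later jumps are binary mergers. These mergers form a binary tree whose leaves are the parts of $\tilde c$. For $j<p$, the coordinate $\sigma_j$ does not vanish on $V_0$, so some node of the tree has size $\sigma_j$.

We prove the following by downward induction on $j=p,\dots,1$. There is a node $v_j$ of size $\sigma_j$ such that the nodes outside its subtree are its ancestors and $p-j$ leaves, of sizes $c_{j+1},\dots,c_p$.

For $j=p$, take the root. Assume the statement for some $j\ge2$. By the lexicographic choice of $c$, each of the $j$ leaves below $v_j$ has size at least $c_j$. So both children of $v_j$ have size in $[c_j,\sigma_{j-1}]$. If a node of size $\sigma_{j-1}$ lies below $v_j$, it is one of these children. If not, it is one of the outside leaves, and then $\sigma_{j-1}=c_j$. In both cases the children have sizes $\sigma_{j-1}$ and $c_j$, and the second is a leaf. This proves the statement for $j-1$.

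The case $j=1$ says that $\tilde c=c$, as required.

{\bf Step 3.} We have shown that $\delta=0$, that is, $\lambda_n/g_n=\lambda'_n/g'_n$. Restricting to two blocks gives $1/g_n=1/g'_n$. Hence $\lambda_n=\lambda'_n$.
\end{proof}

\section{Counterexamples. Proof of Theorem \ref{t:sharp}}\label{s:sharp}

\subsection{Finitely many moments}

\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
Let $p=2^k+1$. For a permutation $\sigma$ of $[p]$, define $x^\sigma\in\Delta$ by
\[x_i^\sigma=C\big(p(p-i)+\sigma(i)\big),\qquad i\in[p],\]
and $x_i^\sigma=0$ for $i>p$. The constant $C$ makes the sum equal to $1$ and does not depend on $\sigma$. These vectors are decreasing and pairwise distinct. Set
\[\Xi_\pm=\sum_{\sigma:\ \mathrm{sgn}(\sigma)=\pm1}\Big(\sum_i(x_i^\sigma)^2\Big)\delta_{x^\sigma},\]
so that each $x^\sigma$-event with the relevant sign occurs at rate $1$.

Fix non-empty sets $B_1,\dots,B_k\subset[n]$. Give a block the colour $\{v\in[k]:\text{the block meets }B_v\}$. When blocks merge, their colours are united. The multiset of non-empty colours is a Markov chain, and $T(B_v)$ is the first time at which only one colour contains $v$.

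At an $x$-event, give each box the union of the colours it receives. If the current colours are $K_1,\dots,K_b$, the probability that box $i$ gets a colour contained in $J_i\subset[k]$ for every $i\in[p]$ is
\[\prod_{j=1}^b\ \sum_{i:\ K_j\subset J_i}x_i.\]
Since $p>2^k$, we have $J_i=J_{i'}$ for some $i\ne i'$. The expression then depends on $x_i$ and $x_{i'}$ only through their sum. At $x=x^\sigma$, it is unchanged when $\sigma(i)$ and $\sigma(i')$ are swapped. So its sums over even and over odd permutations agree. By inclusion--exclusion, the same holds for the probability that the boxes get exactly the colours $J_1,\dots,J_p$.

The colour chain thus has the same rates under $\Xi_0+\Xi_+$ and $\Xi_0+\Xi_-$, and $(T(B_1),\dots,T(B_k))$ has the same law. By \eqref{e:mob}, the mixed moments of $L_n$ of order at most $k$ agree. By \eqref{e:pgf}, these are the factorial moments of $S_n$, up to powers of $r$.
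\end{proof}

\subsection{Finitely many sample sizes}

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
We may assume $N\ge5$. Consider two trees $\mathfrak t_\pm$ with leaves $0,\dots,4$. In both, leaves $1,2$ merge at time $1$, leaves $3,4$ merge at time $2$, and the root is at time $4$. At time $3$, leaf $0$ joins $\{1,2\}$ in $\mathfrak t_+$, and joins $\{3,4\}$ in $\mathfrak t_-$.

Cut each tree into nine segments. Segments $0,\dots,4$ are the leaf edges. Segment $a$ is the ancestor of $\{1,2\}$ during $[1,3]$, and $b$ is the ancestor of $\{3,4\}$ during $[2,3]$. During $[3,4]$, segment $c$ is the ancestor of leaf $0$ and $d$ is the other lineage. Segments with the same name have the same length in both trees.

Place individuals independently on the leaves with probabilities $w=(w_0,\dots,w_4)$. In both trees, $L_n$ is the same function of the numbers of individuals below the nine segments. These numbers have generating function $P_\pm^n$, where
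\begin{align*}
P_+&=w_0z_0z_c+z_cz_a(w_1z_1+w_2z_2)+z_dz_b(w_3z_3+w_4z_4),\\
P_-&=w_0z_0z_c+z_dz_a(w_1z_1+w_2z_2)+z_cz_b(w_3z_3+w_4z_4).
\end{align*}
For a polynomial $Q(w)$, let $\mathcal DQ$ be the value of $(\partial_{w_1}-\partial_{w_2})^2(\partial_{w_3}-\partial_{w_4})^2Q$ at $(1,0,0,0,0)$. It depends only on the restriction of $Q$ to the simplex. We have
\begin{equation}\label{e:same}
\mathcal D(P_+^n)=\mathcal D(P_-^n)=24\binom n4(z_0z_c)^{n-4}(z_az_bz_cz_d)^2(z_1-z_2)^2(z_3-z_4)^2.
\end{equation}

Point evaluations span the dual of the space of polynomials of degree at most $N$ on the simplex, and $\mathcal D1=0$. So on this space $\mathcal DQ=C\int Q\,d(\nu_+-\nu_-)$, for some $C>0$ and some probability measures $\nu_\pm$ on the simplex.

Choose a sign $\epsilon$ uniformly. Let $T$ be sampled from $\mathfrak t_\epsilon$ with $w\sim\nu_\epsilon$, and let $T'$ be sampled from $\mathfrak t_\epsilon$ with $w\sim\nu_{-\epsilon}$. Suppose an event concerns at most $N$ individuals and has probability $Q_\pm(w)$ in $\mathfrak t_\pm$. Its probabilities in the two models then differ by
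\[(\mathcal DQ_+-\mathcal DQ_-)/(2C).\]
By \eqref{e:same}, $L_n\eqd L'_n$ for $n\le N$. On the other hand, the event $\{T_{12}=1,\ T_{34}=2,\ T_{15}=3\}$ has $Q_+=4w_0w_1w_2w_3w_4$ and $Q_-=0$, and $\mathcal DQ_+=16\ne0$.
\end{proof}

The same trees show that the first-order limit $n\to\infty$ loses information. If $w$ is uniform, corresponding segments of $\mathfrak t_+$ and $\mathfrak t_-$ subtend the same mass. The measures $\sum_iL_n(i)\delta_{i/n}$ then have the same limit for the two trees, although the genealogies differ.

\subsection{Private mutations}\label{s:private}

We finally show that the last condition of Theorem \ref{t:mut} is needed. This is an instance of the negative answer to Aldous' question \cite{EZ,JLin}. Give individual $j$ a number $X_j$ of mutations carried by nobody else, and let there be no other mutation. Given $(\alpha,\beta,\gamma)$, let the $X_j$ be i.i.d.\ with generating function
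\[f(z)=\tfrac14(1+z+z^2+z^3)+(z-1)(\alpha+\beta z+\gamma z^2).\]
Take $(\alpha,\beta,\gamma)$ uniform in a small ball around $0$. The operator $\mathcal L=\partial_\beta^2-\partial_\alpha\partial_\gamma$ annihilates $f(z)^n$ for all $z$ and $n$. Let $\psi$ be smooth and supported inside the ball, with $\mathcal L\psi\neq0$, and add a small multiple of $\mathcal L\psi$ to the density of $(\alpha,\beta,\gamma)$. This changes the de Finetti measure of $(X_j)$, hence its law. By integration by parts, it does not change the law of $S_n(1)=X_1+\dots+X_n$ for any $n$.

\section*{Appendix: A uniqueness lemma}

The following argument is the classical proof of the M\"untz--Sz\'asz theorem (see \cite{Rudin}, Chapter 15), with polynomial factors allowed.

\begin{lemma}\label{l:muntz}
Let $f$ have the form \eqref{e:form}, where the $\pi_s$ are finite signed measures on $(0,1]$. Suppose that $f$ vanishes on a set $\mathcal X\subset\N$ with $\sum_{x\in\mathcal X}1/x=\infty$. Then $f$ vanishes on $\N_0$.
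\end{lemma}

\begin{proof}
Formula \eqref{e:form} defines a holomorphic function on $\{\Re z>0\}$, and $f(z)/(1+z)^I$ is bounded there. The map $z\mapsto(z-1)/(z+1)$ sends this half-plane onto the unit disc. It sends $x\in\mathcal X$ to a point $a_x$ with $1-|a_x|=2/(x+1)$. By Blaschke's theorem, the zeros $a$ of a non-zero bounded holomorphic function on the disc satisfy $\sum(1-|a|)<\infty$. Hence $f=0$ on $\{\Re z>0\}$. As the measures $\pi_s$ are finite and carried by $(0,1]$, dominated convergence gives $f(0)=\lim_{z\downarrow0}f(z)=0$.
\end{proof}

\end{document}
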